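\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\copt}{c_{\mathrm{opt}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{#1:} #2}}

\begin{document}

\title{The Optimal Bianchi-Egnell Constant on the Half-Space and a Sharp Stability Estimate in Large Continuous Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{abstract}
Seuffert proved a Bianchi-Egnell Stability Estimate, with an unspecified constant, for the Sobolev Inequality on $\R_+\times\R^n$ with weight $\rho^{m-1}$, $m\ge1$. We show that the estimate holds with the constant $1-2^{-2/N}$ as soon as the continuous dimension $N=m+n$ exceeds an absolute threshold. This constant is optimal exactly when $m=1$, and then it is not attained. Thus the best stability constant for the Sobolev Inequality on the half-space is determined in all large dimensions. The result holds for complex-valued functions and for all monomial weights. As an application, we show that the best stability constant for the Gaussian Logarithmic Sobolev Inequality on a half-space is $\log 2$ in every dimension.
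\end{abstract}

\subsection{The Sobolev Inequality in Continuous Dimensions}

Let $k\ge0$ and $n\ge1$ be integers, and let $m=(m_1,\dots,m_k)$ with real $m_i\ge1$. We give $\R_+^k\times\R^n$ the measure $\prod_i\rho_i^{m_i-1}\dd\rho\dd y$ and set
\[
N=n+m_1+\dots+m_k>2,\qquad 2^*=\frac{2N}{N-2},\qquad \gamma=\frac{N-2}2 .
\]
The space $\dot H^1_{\mathbb C}$ consists of the complex-valued $\varphi$ with $\nabla\varphi\in L^2$ for which every set $\{|\varphi|>\varepsilon\}$, $\varepsilon>0$, has finite measure. No boundary condition is imposed. The case $k=0$ is the classical one, and $k=1$ is the setting of Bakry, Gentil, and Ledoux \cite{BGL}. For general $k$ the next theorem is due to Cabr\'e and Ros-Oton \cite{CR}, and the cases of equality to Nguyen \cite{Ng}.

\begin{thm}[Sharp Sobolev Inequality]\label{Sob}
Let $C_{m,n}$ be the best constant in $\|\varphi\|_{2^*}\le C_{m,n}\|\nabla\varphi\|_2$. Equality holds precisely on
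\[
M=\{zF_{t,y_0}: z\in\mathbb C,\ t>0,\ y_0\in\R^n\},\qquad
F_{t,y_0}=t^\gamma(1+t^2|\rho|^2+t^2|y-y_0|^2)^{-\gamma}.
\]
\end{thm}

\subsection{What Is Known About the Stability Constant}

Let $\delta(\varphi,M)=\inf_{F\in M}\|\nabla(\varphi-F)\|_2$, and let $\copt=\copt(m,n)$ be the largest $c$ such that
\begin{equation}\label{BE}
\|\nabla\varphi\|_2^2-C_{m,n}^{-2}\|\varphi\|_{2^*}^2\ \ge\ c\,\delta(\varphi,M)^2\qquad\text{for all }\varphi\in\dot H^1_{\mathbb C}.
\end{equation}

For $k=0$ and real-valued functions, Bianchi and Egnell \cite{BiEg} proved that this constant is positive. K\"onig \cite{K1,K2} showed that it is attained, and that it is smaller than both $4/(N+4)$ and $2(1-2^{-2/N})$. Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} bounded it below by $\beta/N$ with a computable $\beta>0$. The optimal order in the dimension has since been found for the $p$-Sobolev and Caffarelli-Kohn-Nirenberg inequalities \cite{ZZ,LW}.

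For $k=1$, the main theorem of Seuffert \cite{Se} says that $\copt>0$; the best constant $\alpha$ in his notation is $C_{m,n}^2\copt$. The closest later work is that of do \'O and Silva \cite{dOS}. For real-valued functions and every $k\ge1$, they prove that the constant lies strictly between $0$ and $4/(N+4)$. They leave open its value, its dependence on the weights, and whether it is attained. Unweighted cones are treated in \cite{CPP}. The half-space, where $k=1$ and $m_1=1$, is treated in \cite[Chapter 3]{HS}, which poses the sharp constant as an open problem.

\subsection{The Main Theorem}

Put $m_*=\min\{2,m_1,\dots,m_k\}$.

\begin{thm}[Sharp Bianchi-Egnell Estimate]\label{Main}
There are absolute constants $N_0$ and $a_0>0$ such that, for all $k,m,n$ with $N\ge N_0$,
\begin{equation}\label{MainIneq}
1-2^{-2/N}+\frac{a_0(m_*-1)}N\ \le\ \copt\ \le\ 2\,(1-2^{-2/N}).
\end{equation}
If moreover some $m_i$ equals $1$, then
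\[
\copt=1-2^{-2/N},
\]
and with this constant equality holds in \eqref{BE} only for $\varphi\in M$.
\end{thm}

So for $m+n\ge N_0$, Seuffert's estimate holds with $\alpha=(1-2^{-2/(m+n)})C_{m,n}^2$, and this is the best constant if and only if $m=1$. For $k=0$, the theorem locates the classical Bianchi-Egnell constant within a factor of two.

The upper bounds in Theorem \ref{Main} hold for every $N>2$. Our proof of the lower bound needs $N\ge N_0$, and we have not computed $N_0$. We expect that $\copt\ge1-2^{-2/N}$ for all $N>2$, but we do not prove it on the remaining bounded set of parameters.

\subsection{Outline of Proof of Theorem \ref{Main}}

We do not expand the deficit near $M$. We study a global minimizer $u$ by means of the potential $|u|^{2^*-2}$.

\textit{The Problem on the Sphere:} We pass to a weighted sphere and compute the energy of vector fields of the form $\nabla w+\gamma gx$.

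\textit{The Second Level of a Potential:} To each potential we attach a number that plays the role of a second eigenvalue. It is at most $2^{-2/N}$, and this is the source of the constant.

\textit{Solutions with a Spectral Gap Are Extremals:} For large $N$, a corrected gradient of a solution of the Euler-Lagrange equation is a test field for the second level. If that level is too low, the field must vanish.

\textit{Concentration Compactness:} The same gap produces a minimizer. This already gives \eqref{BE} with $c=1/N$ for real-valued functions.

\textit{Proof of Theorem \ref{Main}} and \textit{Potentials Without a Spectral Gap:} The estimate with $c=1/N$ identifies the potentials whose second level is close to $2^{-2/N}$. For these we prove the inequality by localization.

\subsection{An Application to the Logarithmic Sobolev Inequality}

Letting $N\to\infty$, as was done in \cite{DEFFL} for the whole space, gives a sharp result with no restriction on the dimension.

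\begin{cor}\label{LSI}
Let $d\ge1$, and let $\mathsf g$ be the standard Gaussian measure restricted to $\{(\rho,y)\in\R_+\times\R^{d-1}\}$ and normalized to have mass one. For all nonzero $f\in H^1(\mathsf g)$,
\[
2\int|\nabla f|^2\dd\mathsf g-\int|f|^2\log\frac{|f|^2}{\|f\|_{L^2(\mathsf g)}^2}\dd\mathsf g\ \ge\ \log2\inf_{z\in\mathbb C,\ \eta\in\R^{d-1}}\int|f-ze^{\eta\cdot y}|^2\dd\mathsf g .
\]
The constant $\log 2$ is optimal for every $d$.
\end{cor}

\section{The Problem on the Sphere}

Write $q=2^*$, $p=q-1=1+2/\gamma$ and $\kappa=\gamma(\gamma+1)$. The letters $C$ and $a$ stand for large and small positive constants, which may change from line to line but do not depend on $k,m,n$. Unless we say otherwise, $N$ is larger than an absolute constant.

Let $S=\{x\in\mathbb S^{k+n}:x_1,\dots,x_k>0\}$, and let $\sigma$ be the probability measure on $S$ proportional to $\prod_{i\le k}x_i^{m_i-1}\dd\mathrm{vol}$. Integrals and norms are taken with respect to $\sigma$. We call the last $n+1$ coordinates \emph{free}, and write $v'$ for the free part of $v\in\R^{k+n+1}$. Let $H$ be the closure of the real Lipschitz functions under
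\[
E(u)=\int u^2+\kappa^{-1}|\nabla u|^2 ,
\]
and let $A=1-\Delta/\kappa$ be the corresponding operator, with $\Delta$ the weighted Laplacian.

We use the following known facts; see \cite[Lemmas 2.3 and 3.1, Theorem 1.1]{dOS}. Stereographic projection identifies $\dot H^1_{\mathbb C}$ with $H\oplus iH$, carries $\|\nabla\varphi\|_2^2$ to a multiple of $E$, and turns Theorem \ref{Sob} into $\|u\|_q^2\le E(u)$. The operator $-\Delta$ has discrete spectrum $j(j+N-1)$, $j\ge0$. Its eigenfunctions are polynomials that are even in each of $x_1,\dots,x_k$. These polynomials are therefore dense in $H$ and in the domain $D(A)$.

If $\xi$ is a free unit vector, then $z=\xi\cdot x$ has density proportional to $(1-z^2)^{N/2-1}$. Hence $\sqrt Nz$ is asymptotically standard normal, and
\begin{equation}\label{mom}
\int z^2=\frac1{N+1},\qquad \int\frac{z^{2j}}{(1-|z|)^2}\le CN^{-j}\quad(j=0,1,2).
\end{equation}
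Let $\Ball$ be the open unit ball of the free subspace. For $b=\beta\xi\in\Ball$ put
\[
J_b=\frac{\sqrt{1-\beta^2}}{1-\beta z},\qquad \Phi_b(x)=\frac{z-\beta}{1-\beta z}\,\xi+J_b\,(x-z\xi),\qquad T_bu=J_b^\gamma\,u\circ\Phi_b,\qquad B_b=T_b1 .
\]
Up to a rotation of the free coordinates, $T_b$ is a Euclidean dilation, so it preserves $E$ and $\|\cdot\|_q$. The Jacobian of $\Phi_b$ with respect to $\sigma$ is $J_b^N$. Also $T_b^{-1}=T_{-b}$ and $J_b=1/J_{-b}\circ\Phi_b$. We call compositions of the $T_b$ and of free rotations \emph{symmetries}. They permute the $B_b$, acting on $\Ball$ by the isometries of the Klein model of hyperbolic space. Under $T_b$ a potential $V$ becomes $J_b^2\,V\circ\Phi_b$. We note that
\begin{equation}\label{law}
\text{the law of $z$ under $B_b^q\,\sigma$ is the law of }\frac{z+\beta}{1+\beta z}\text{ under }\sigma .
\end{equation}

The manifold $M$ now consists of the multiples of the $B_b$. Set
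\[
\hat u(b)=E(u,B_b)=\int uB_b^p,\qquad P(u)=\max_{b\in\Ball}|\hat u(b)| .
\]
The maximum exists because $B_b\rightharpoonup0$ as $|b|\to1$. The squared distance from $u$ to $M$ is $E(u)-P(u)^2$, so \eqref{BE} is equivalent to
\begin{equation}\label{BES}
\|u\|_q^2\le\mathcal F(u):=\theta E(u)+cP(u)^2,\qquad\theta=1-c .
\end{equation}

For $i\le k$, let $H_i$ be the closure of the Lipschitz functions that vanish near $\{x_i=0\}$ under
\[
E_i(f)=E(f)+\frac{m_i-1}{\kappa}\int\frac{f^2}{x_i^2}.
\]
A cutoff shows that $H_i$ contains every Lipschitz function that vanishes on $\{x_i=0\}$. Symmetries preserve $E_i$, since $x_i\circ\Phi_b=J_bx_i$. For $i>k$ let $H_i=H$ and $E_i=E$. For $v:S\to\R^{k+n+1}$ with $v_i\in H_i$, put $\mathbf E(v)=\sum_iE_i(v_i)$.

\begin{lm}\label{Boch}
Let $w\in D(A)$, $g\in H$ and $v=\nabla w+\gamma gx$. Then $v_i\in H_i$ for all $i$, and
\[
\mathbf E(v)=\int(-\Delta w)Aw-\frac4N\int|\nabla w|^2-\frac8N\int\nabla w\cdot\nabla g+\gamma^2E(g)+2\gamma\int g^2 .
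\]
\end{lm}

\begin{proof}
By density we may fix polynomials $w,g$ that are even in $x_1,\dots,x_k$. Then $v_i/x_i$ is such a polynomial for $i\le k$, and both sides are rational functions of $m$. So it suffices to take integers $m_i\ge2$.

Lift $w,g$ to $\mathbb S^N$ by setting $x_i=|X_i|$ with $X_i\in\R^{m_i}$. The $i$-th block of the lifted field is $v_iX_i/|X_i|$, whose squared gradient is $|\nabla v_i|^2+(m_i-1)v_i^2/x_i^2$. Thus $\mathbf E(v)$ is the sum of the energies of the components of the lifted field. On $\mathbb S^N$,
\[
|v|^2=|\nabla w|^2+\gamma^2g^2,\qquad |\nabla v|^2=|\nabla^2w+\gamma g\,\mathrm{Id}|^2+|\gamma\nabla g-\nabla w|^2 .
\]
Integrate, and use $\kappa=\gamma N/2$ and Bochner's formula $\int|\nabla^2w|^2=\int(\Delta w)^2-(N-1)|\nabla w|^2$.
\end{proof}

\section{The Second Level of a Potential}

We first show that the Sobolev Inequality on $H_i$, $i\le k$, gains a factor $2^{-2/N}$. Let $S^\sharp$ be the space obtained by deleting the weight $x_i^{m_i-1}$ and making $x_i$ a free coordinate. Its dimension is $N^\sharp=N-m_i+1$, and we mark all of its objects with $\sharp$. For $f\in H_i$, let $f^\sharp$ be $\omega f$ extended by zero, where $\omega^2=\mathrm d\sigma/\mathrm d\sigma^\sharp$. This map preserves $L^2$ norms and commutes with the symmetries of $S$.

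\begin{lm}\label{Hardy}
For $i\le k$ and nonzero $f\in H_i$,
\begin{equation}\label{H1}
\|f\|_q^2\le2^{-2/N}e^{-a\min\{1,m_i-1\}/N}E_i(f).
\end{equation}
If $m_i\le2$, then $f^\sharp\in H^\sharp$, $E^\sharp(f^\sharp)\le2E_i(f)$, and for every measurable $\Omega\subseteq S$,
\begin{equation}\label{H2}
\|1_\Omega f\|_q^2\le2^{-2/N}E_i(f)\,\frac{\|1_\Omega f^\sharp\|_{L^{q^\sharp}(\sigma^\sharp)}}{E^\sharp(f^\sharp)^{1/2}} .
\end{equation}
\end{lm}

\begin{proof}
We interpolate in the dimension. By density, assume that $f$ is Lipschitz and vanishes near $\{x_i=0\}$. In this proof write $m=m_i$, $\rho=x_i$, $d=N-m\ge1$, and let $\sigma_0$ be surface measure on $S$ times the other weights. Let $N_j=d+j$, $q_j$ and $\kappa_j$ be the parameters obtained when $m$ is replaced by $j$. Put $f_j=\rho^{(m-j)/2}f$. The Laplacian of $\rho^{j-1}\sigma_0$ sends $\rho^s$ to $s(s+j-2)\rho^{s-2}-s(s+N_j-1)\rho^s$. Integrating by parts gives
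\[
D_j:=\int(|\nabla f_j|^2+\kappa_jf_j^2)\rho^{j-1}\dd\sigma_0=\int\Big(|\nabla f|^2+\kappa f^2+\frac{(j-2)^2-(m-2)^2}{4\rho^2}f^2\Big)\rho^{m-1}\dd\sigma_0 .
\]
Thus $D_1=D_3\le D_{m+2}=\kappa E_i(f)\int\rho^{m-1}\dd\sigma_0$. For $m\le 2$ this gives $E^\sharp(f^\sharp)\le(\kappa/\kappa^\sharp)E_i(f)\le2E_i(f)$.

Let $Y_j$ be the $L^{q_j}$ norm of $1_\Omega\rho^\gamma f$ with respect to the fixed measure $\rho^{-d-1}\sigma_0$. It equals the norm of $1_\Omega f_j$ in $L^{q_j}(\rho^{j-1}\sigma_0)$. So Theorem \ref{Sob} gives $Y_j^{N_j}\le D_j^{N_j/2}/K_j$, where
\[
K_j=\kappa_j^{N_j/2}\int\rho^{j-1}\dd\sigma_0=K\,\Gamma(j/2)\,e^{R(N_j)},\qquad R(t)=\frac t2\log\frac{t(t-2)}4-\log\Gamma\Big(\frac{t+1}2\Big),
\]
and $K$ does not depend on $j$. From $(\log\Gamma)''(s+\frac12)\le1/s$ we get $R''(t)\ge\frac{t-4}{2(t-2)^2}$. Hence $R$ is convex on $[4,\infty)$.

Take $\ell=1$ if $d\ge3$, and $\ell=3$ otherwise. Then $N_\ell\ge4$. Write $m=(1-\vartheta)\ell+\vartheta(m+2)$ and $\Theta=K_\ell Y_\ell^{N_\ell}/D_\ell^{N_\ell/2}\le1$. H\"older's Inequality gives $Y_m^N\le Y_\ell^{(1-\vartheta)N_\ell}Y_{m+2}^{\vartheta N_{m+2}}$, and so
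\begin{equation}\label{interp}
\Big(\frac{\|1_\Omega f\|_q^2}{E_i(f)}\Big)^{N/2}\le\frac{\Theta^{1-\vartheta}K_m}{K_\ell^{1-\vartheta}K_{m+2}^\vartheta}\le\frac2m\Big(\frac{\Theta\,\Gamma(m/2+1)}{\Gamma(\ell/2)}\Big)^{2/(m+2-\ell)} .
\end{equation}

If $\ell=3$, then $m>N-3$. With $\Theta=1$ the right side tends to $1/e<1/2$ as $m\to\infty$, which proves \eqref{H1}.

If $\ell=1$, then $S^\sharp$ has twice the volume of $(S,\sigma_0)$. Hence $\Theta=\frac12r^{N^\sharp}$, where $r\le1$ is the fraction in \eqref{H2}. Moreover,
\[
\frac{\Gamma(m/2+1)}{2\sqrt\pi}\le\Big(\frac m4\Big)^{(m+1)/2}\Big(\frac2e\Big)^{(m-1)/2}\qquad(m\ge1).
\]
Indeed, the two sides agree at $m=1$, and their logarithmic derivatives are ordered because $(\log\Gamma)'(s+1)\le\log s+\frac1{2s}$. So \eqref{interp} is at most $\frac12(2/e)^{(m-1)/(m+1)}r^{2N^\sharp/(m+1)}$. This proves \eqref{H1}. It also proves \eqref{H2}, since $2N^\sharp/(m+1)\ge N/2$ when $m\le2$.
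\end{proof}

Let $0\le V\in L^{N/2}$ be nonzero. The form $\int Vf^2$ is compact on $H$ and on each $H_i$. Let $\mu_1(V)\ge\mu_2(V)$ be its two largest eigenvalues on $(H,E)$, and let $\mu^{(i)}(V)$ be its largest eigenvalue on $(H_i,E_i)$. In each space, the strong maximum principle lets us take the top eigenfunction positive. We call the one in $H$ $\phi_V$, with $E(\phi_V)=1$. The \emph{second level} of $V$ is
\[
\mu(V)=\max\{\mu_2(V),\mu^{(1)}(V),\dots,\mu^{(k)}(V)\}.
\]
It is invariant under symmetries, and by its definition
\begin{equation}\label{vec}
\int V|v|^2\le\mu(V)\,\mathbf E(v)\qquad\text{whenever}\quad\int V\phi_V\,v'=0 .
\end{equation}

\begin{lm}\label{second}
If $\|V\|_{N/2}=1$, then $\mu(V)\le2^{-2/N}$. For $i\le k$, the second eigenvalue on $H_i$ is at most $4^{-2/N}$.
\end{lm}

\begin{proof}
The bound on $\mu^{(i)}$ follows from \eqref{H1}. For $\mu_2$ we use the nodal argument familiar from the second Yamabe invariant of Ammann and Humbert \cite{AH}. A second eigenfunction $\psi$ changes sign, and testing its equation with $\psi_\pm$ gives
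\begin{equation}\label{nodal}
\mu_2(V)E(\psi_\pm)=\int V\psi_\pm^2\le\Big(\int_{\{\pm\psi>0\}}V^{N/2}\Big)^{2/N}E(\psi_\pm).
\end{equation}
One of the two integrals of $V^{N/2}$ is at most $1/2$. On $H_i$, the same argument gains a further factor $2^{-2/N}$ from \eqref{H1}.
\end{proof}

\section{Solutions with a Spectral Gap Are Extremals}

In this section we prove the following rigidity statement. The use of the derivatives of a solution as test functions is classical; see for instance \cite{CH}.

\begin{thm}\label{Rigid}
For each $\varepsilon\in(0,1)$, the following holds when $N\ge N(\varepsilon)$. Let $w\in H\setminus\{0\}$ and $W=|w|^{q-2}$ satisfy $\int|w|^q\le3$, $\mu(W)\le1-\varepsilon/N$, and
\begin{equation}\label{EL}
Aw=Ww-G,\qquad G=\tau\int\hat w(b)B_b^p\dd\nu(b).
\end{equation}
Here $0\le\tau\le3/N$, and $\nu$ is a probability measure on a compact set of maximum points of $|\hat w|$. Then $w\in M$.
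\end{thm}

\begin{proof}
In this proof constants may depend on $\varepsilon$. The hypotheses are invariant under symmetries and under $w\mapsto-w$. Write
\[
P=P(w),\qquad \varpi=|w|^q\sigma,\qquad Q(f)=E(f)-\int Wf^2 .
\]
We have $\|G\|_{q/(q-1)}\le C/N$ and $-Q(w)=\int Gw=\tau P^2\ge0$. Therefore $\|w\|_q^2\le E(w)\le\|w\|_q^q$, and all three numbers lie in $[1,3]$.

Since $G$ is bounded, the Brezis-Kato iteration \cite{BK}, which uses only the Sobolev Inequality, gives $w\in L^r$ for all $r<\infty$. So $w\in D(A)$, and $\nabla w\in L^q$ by Lemma \ref{Boch}.

Let $\phi=\phi_W$, and write $w=\alpha\phi+w^\perp$ with $E(\phi,w^\perp)=0$. From $Q(w)\le0$ we get $\frac\varepsilon NE(w^\perp)\le(\mu_1(W)-1)\alpha^2$. As $\mu_1(W)\le3^{2/N}$, this implies $\mu_1(W)\ge1$ and $|\alpha|\ge a$. Changing the sign of $w$ if necessary,
\begin{equation}\label{overlap}
\int W\phi w\ge a .
\end{equation}

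\step{Step 1}{Show that $Y:=\int(-\Delta w)Aw\le(p+CN^{-2})\int W|\nabla w|^2$.}
Pairing \eqref{EL} with $-\Delta w$, and truncating $w$ to justify the integration by parts, gives $Y=p\int W|\nabla w|^2-\int G(-\Delta w)$. It therefore suffices to prove
\begin{equation}\label{source}
\int G(-\Delta w)\ge-CN^{-2}Y .
\end{equation}
For $b=\xi\tanh r$ we have $B_b=(\cosh r-z\sinh r)^{-\gamma}$. On functions of $z$, $\Delta=(1-z^2)\partial_z^2-Nz\partial_z$. Differentiation gives
\[
-\Delta B_b^p=\sinh^2r\,\big(\partial_r^2+N\coth r\,\partial_r+\gamma(\gamma+2)\big)B_b^p,\qquad\partial_r^2B_b=T_b(\kappa z^2-\gamma).
\]
Now $\|T_bf\|_2^2=\int f^2(\cosh r+z\sinh r)^{-2}$. So \eqref{mom} gives $E(\partial_r^2B_b)\le CN^2$ and $\|\partial_r^2B_b\|_2\le CN/\cosh r$. Hence
\[
|\partial_r^2\hat w(b)|\le CN\min\{1,\|Aw\|_2/\cosh r\}.
\]
On the support of $\nu$ we have $|\hat w|=P$ and $\partial_r\hat w=0$, so there
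\[
\hat w(b)\int B_b^p(-\Delta w)\ge\sinh^2r\,\big(\gamma^2P^2-P\,|\partial_r^2\hat w(b)|\big).
\]

If $P\ge1/2$, the right side is nonnegative, and \eqref{source} holds. Suppose $P<1/2$. Completing the square in $P\sinh r$ bounds the right side below by $-C\|Aw\|_2^2$. Also $(\int w)^2\le P^2\le\frac14E(w)\le\frac14\|Aw\|_2^2$. The nonzero eigenvalues of $-\Delta$ are at least $N$, so
\[
\tfrac34\|Aw\|_2^2\le\Big\|Aw-\int w\Big\|_2^2\le(N^{-1}+\kappa^{-1})Y .
\]
Since $\tau\le3/N$, \eqref{source} follows.

\step{Step 2}{Show that $\log W$ is nearly constant with respect to $\varpi$.}
Let $h$ be a bounded Lipschitz function of $\log W$. Then $wh$ and $wh^2$ are Lipschitz functions of $w$, and testing \eqref{EL} with $wh^2$ gives
\begin{equation}\label{gs}
Q(wh)=\kappa^{-1}\int_{\{w\ne0\}}w^2|\nabla h|^2-\int Gwh^2 .
\end{equation}
Let $s>0$ be the unique number with $\int\arctan\log(W/s)\dd\varpi=0$. Take $h=\arctan\log(W/s)-h_0$, with the constant $h_0$ chosen so that $\int W\phi wh=0$. By \eqref{overlap}, $|h_0|\le C$. The first term on the right of \eqref{gs} is at most $4\gamma^{-2}E(w)$.

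For the second term, fix $b=\beta\xi$ and put $\tilde w=T_{-b}w$. Then
\[
\log W\circ\Phi_{-b}=-\log(1-\beta^2)+2\log(1+\beta z)+\frac2\gamma\log|\tilde w| .
\]
Let $\bar h$ be the value that $h$ takes when $\log W=-\log(1-\beta^2)$. Change variables, and use \eqref{mom} and $|\tilde w\log|\tilde w||\le1+\tilde w^2$. This gives
\[
\Big|\int B_b^pwh^2-\bar h^2\hat w(b)\Big|\le C\int|\tilde w|\Big(\frac{|z|}{1-|z|}+\frac{|\log|\tilde w||}\gamma\Big)\le CN^{-1/2}.
\]
Multiplying by $\tau\hat w(b)$ and integrating in $\nu$ shows that $\int Gwh^2\ge-CN^{-3/2}$. Since $wh$ is orthogonal to $\phi$,
\[
\int\big(\arctan\log(W/s)\big)^2\dd\varpi\le\int h^2\dd\varpi\le E(wh)\le\frac N\varepsilon Q(wh)\le CN^{-1/2}.
\]
Put $\zeta=N^{-1/8}$ and $Z=\{W\notin[se^{-\zeta},se^\zeta]\}$. By Chebyshev's Inequality,
\begin{equation}\label{bad}
\varpi(Z)\le CN^{-1/4}.
\end{equation}

\step{Step 3}{Define the test field and center it.}
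From now on let
\[
t=(se^{-\zeta}-1-\zeta)_+,\qquad h=\min\{(W-1-\zeta)_+,t\},\qquad g=wh,\qquad v=\nabla w+\gamma gx .
\]
Then $0\le h\le t$, and
\begin{equation}\label{offZ}
h=t\quad\text{and}\quad W-1-h\le3\zeta W\qquad\text{on }S\setminus Z .
\end{equation}
We claim that after a symmetry $\int W\phi\,v'=0$. The argument is a variant of Hersch's \cite{He}.

Apply the construction to $w_b=T_bw$, mark the resulting objects with $b$, and put $\Xi(b)=\int W_b\phi_bv_b'$. The number $s_b$ solves $\int\arctan\log(WJ_{-b}^{-2}/s_b)\dd\varpi=0$, so it is continuous in $b$. Since $\nabla w\in L^q$, $\Xi$ is continuous as well. Let $b=\beta\xi$ with $\beta\to1$ and $N$ fixed. Then $J_{-b}\to0$ and $z\circ\Phi_{-b}\to1$ in measure, uniformly in $\xi$. Consequently
\[
t_b\to\infty\qquad\text{and}\qquad\int W_b\phi_b|w_b|(1-z)\to0,\qquad\text{uniformly in }\xi .
\]
The generator of the group $r\mapsto T_{\xi\tanh r}$ is $X=\gamma z-\xi\cdot\nabla$, and it commutes with $T_b$. Therefore
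\[
\xi\cdot\Xi(b)=-\int W\phi\,Xw+\gamma\int W_b\phi_bw_bz+\gamma\int W_b\phi_bw_b\,zh_b .
\]
The first two terms are bounded in $b$. By \eqref{overlap}, \eqref{offZ} and H\"older's Inequality, the last is at least
\[
\gamma t_b\Big(a-\varpi_b(Z_b)^{1-1/q}-\int W_b\phi_b|w_b|(1-z)\Big).
\]
By \eqref{bad}, applied to $w_b$, this tends to $+\infty$. So $\Xi$ points outward on a sphere $|b|=\beta$, and it has a zero by Brouwer's Theorem. We replace $w$ by the corresponding $w_b$.

\step{Step 4}{Show that the test field vanishes.}
Put $\mathcal E=\mathbf E(v)$ and $\mathcal Q=\mathcal E-\int W|v|^2$. By Step 3 and \eqref{vec},
\begin{equation}\label{Qlow}
N\mathcal Q\ge\varepsilon\mathcal E .
\end{equation}
Since $|v|^2=|\nabla w|^2+\gamma^2g^2$ and $\int Wg^2\ge t^2\varpi(S\setminus Z)\ge t^2/2$, we also have
\begin{equation}\label{size}
\int(1+W)|\nabla w|^2+\gamma^2t^2\le C\mathcal E .
\end{equation}
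In Lemma \ref{Boch}, split the term $\frac8N\int\nabla w\cdot\nabla g$ into two halves. For one half use $\nabla w\cdot\nabla g\ge h|\nabla w|^2$. By \eqref{EL}, the other half equals $2\gamma\int g((W-1)w-G)$. With Step 1, and since $p-1=4/N+O(N^{-2})$, we obtain
\begin{equation}\label{Qup}
\mathcal Q\le\frac4N\int(W-1-h)|\nabla w|^2+2\gamma\int\big(w^2h(1+h-W)+gG\big)+\gamma^2Q(g)+CN^{-2}\mathcal E .
\end{equation}

Let $I=\int_ZW|v|^2$. By \eqref{offZ}, the first term is at most $\frac4N(I+3\zeta\mathcal E)$.

Since $h(1+h-W)\le-\zeta h$, the second term is at most $-2\gamma\zeta\int w^2h+Ct$. If $t\ge1$, this is at most $CN^{-2}\mathcal E$ by \eqref{size}. If $t<1$, then $W\le4$ off $Z$, so $\int w^2h\ge t/8$. In that case the term is nonpositive, because $\gamma\zeta$ is large.

For the third term we use \eqref{gs}. We have $W\le2+t$ where $0<h<t$, $h=t$ off $Z$, and $\int Gw\ge0$. Hence
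\[
\gamma^2Q(g)\le\frac{4(2+t)^2}\kappa\int|\nabla w|^2+\gamma^2t^2\int_Z|Gw|\le\big(CN^{-2}+CN^{-1}\varpi(Z)^{1/q}\big)\mathcal E ,
\]
where we used \eqref{size} and $\kappa^{-1}\int|\nabla w|^2\le3$. Altogether,
\begin{equation}\label{QI}
N\mathcal Q\le4I+o(1)\mathcal E ,
\end{equation}
where $o(1)$ depends only on $\varepsilon$ and $N$, and tends to zero as $N\to\infty$.

To bound $I$, put $K=\frac12\log N$ and $\widetilde W=W(1+\frac KN1_Z)$. By \eqref{bad}, $\int\widetilde W^{N/2}\le3+e^{K/2}\varpi(Z)\le C$. The H\"older and Sobolev Inequalities, applied to each component of $v$, give $\int\widetilde W|v|^2\le(1+C/N)\mathcal E$. That is, $KI\le N\mathcal Q+C\mathcal E$. Combined with \eqref{QI}, this gives $I\le C\mathcal E/\log N$, and then $N\mathcal Q\le o(1)\mathcal E$. By \eqref{Qlow}, $\mathcal E=0$ once $N$ is large. So $w$ is constant.
\end{proof}

\section{Concentration Compactness}

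Recall $\mathcal F$ and $\theta=1-c$ from \eqref{BES}.

\begin{prop}\label{Min}
Let $\varepsilon\in(0,1)$, let $N$ be large in terms of $\varepsilon$, and let $0<c\le2/N$. Suppose that every $u\in H$ with $\|u\|_q=1$ and $\mathcal F(u)\le1$ satisfies $\mu(|u|^{q-2})\le\theta-\varepsilon/N$. Then \eqref{BES} holds on $H$, with equality only on $M$.
\end{prop}

\begin{proof}
Let $\lambda=\inf\{\mathcal F(u):\|u\|_q=1\}$. Then $\theta\le\lambda\le1$, and $\mathcal F(u)=\|u\|_q^2$ on $M$. It suffices to show that $\lambda$ is attained and that every minimizer lies in $M$.

Take a minimizing sequence with $\mathcal F(u_j)\le1$, and let $V_j=|u_j|^{q-2}$. After a symmetry we may assume $\int V_j\phi_{V_j}|u_j|\,x'=0$. Indeed, this vector, computed for $T_bu_j$, points outward as $|b|\to1$. Apply \eqref{vec} to $|u_j|x$, and use Lemma \ref{Boch} with $w=0$:
\[
1\le\Big(\theta-\frac\varepsilon N\Big)\Big(E(u_j)+\frac2\gamma\|u_j\|_2^2\Big)\le1-\frac\varepsilon N+\frac2\gamma\|u_j\|_2^2 .
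\]
The embedding $H\subset L^2$ is compact. So a subsequence converges weakly and almost everywhere to some $u\ne0$.

We exclude splitting as K\"onig does in \cite{K2}. Let $r_j=u_j-u$. Then $\hat r_j\to0$ locally uniformly, while $\hat u$ vanishes at $\partial\Ball$. Hence $P(u_j)\ge\max\{P(u),P(r_j)\}-o(1)$. Also $E(u_j)=E(u)+E(r_j)+o(1)$, and $\|r_j\|_q^q\to1-\|u\|_q^q$ by the Brezis-Lieb Lemma \cite{BL}. Let $t\le1/2$ be the smaller of $\|u\|_q^q$ and $1-\|u\|_q^q$. Apply the definition of $\lambda$ to the larger piece and the Sobolev Inequality to the smaller. This gives $\lambda\ge\lambda(1-t)^{2/q}+\theta t^{2/q}$. By convexity,
\[
\theta t^{2/q}\le1-(1-t)^{2/q}\le2t(1-2^{-2/q})\le(2^{2/q}-1)t^{2/q}.
\]
Since $c\le2/N<2-2^{2/q}$, this forces $t=0$. So $\|u\|_q=1$, and $u$ is a minimizer.

Now let $u$ be any minimizer. If $P(u)>0$, let $\mathcal K$ be the compact set of maximum points of $|\hat u|$. If $P(u)=0$, let $\mathcal K=\{0\}$. Taking the one-sided derivative in a direction $f\in H$ gives
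\[
\lambda\int|u|^{q-2}uf-\theta E(u,f)\le c\max_{b\in\mathcal K}\hat u(b)\hat f(b).
\]
By the Hahn-Banach Theorem, there is a probability measure $\nu$ on $\mathcal K$ with $\lambda|u|^{q-2}u-\theta Au=c\int\hat u(b)B_b^p\dd\nu$. Then $w=(\lambda/\theta)^{\gamma/2}u$ solves \eqref{EL} with $\tau=c/\theta\le 3/N$. Moreover $\int|w|^q\le\theta^{-N/2}\le3$ and $\mu(W)\le1-\varepsilon/N$. Theorem \ref{Rigid} gives $u\in M$.
\end{proof}

Since $2\log2>4/3$, Lemma \ref{second} verifies the hypothesis for $c=1/N$ and $\varepsilon=1/3$. Thus, for all $k,m,n$ with $N$ large,
\begin{equation}\label{rough}
E(u)-\|u\|_q^2\ge\frac1N\big(E(u)-P(u)^2\big)\qquad(u\in H).
\end{equation}
We record a consequence for sequences with $N\to\infty$, suppressing the index.

\begin{lm}\label{near}
Let $U\ge0$ and $\int U^{N/2}\to1$.

(a) If $f\neq0$ and $\int Uf^2\ge(1-o(1/N))\|f\|_q^2$, then $\big\|U^{N/2}-|f|^q/\|f\|_q^q\big\|_1\to0$.

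(b) If $E(f)=1$ and $\int Uf^2\ge1-o(1/N)$, then $E(f\mp B_b)\to0$ and $\|U^{N/2}-B_b^q\|_1\to0$ for suitable signs and points $b$.
\end{lm}

\begin{proof}
Let $\varrho_1,\varrho_2$ be the probability densities proportional to $U^{N/2}$ and $|f|^q$. We have $\|U\|_{N/2}=1+o(1/N)$. By the inequality between the arithmetic and geometric means,
\[
1-o(1/N)\le\int\varrho_1^{2/N}\varrho_2^{1-2/N}\le\frac4N\int\sqrt{\varrho_1\varrho_2}+1-\frac4N .
\]
So $\int\sqrt{\varrho_1\varrho_2}\to1$, which gives (a). In (b), $\|f\|_q^2\ge1-o(1/N)$, so $P(f)\to1$ by \eqref{rough}. This is the first assertion, and the second follows from (a).
\end{proof}

\section{Proof of Theorem \ref{Main}}

We need one more ingredient, whose proof occupies the next section.

\begin{prop}\label{NoGap}
There is an absolute $\varepsilon_0\in(0,1)$ with the following property for large $N$. If $V\ge0$, $\|V\|_{N/2}=1$ and $\mu(V)\ge2^{-2/N}-\varepsilon_0/N$, then every nonzero $f\in H$ satisfies
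\[
\int Vf^2<\Big(2^{-2/N}-\frac{\varepsilon_0(m_*-1)}N\Big)E(f)+\frac{P(f)^2}{2N}.
\]
\end{prop}

\step{Step 1}{The lower bound and the cases of equality.}
Put $a_0=\varepsilon_0/2$, and let $c$ be the left side of \eqref{MainIneq}. Then $1/N\le c\le2/N$. Let $u=u_1+iu_2$ satisfy $\|u\|_q=1$ and $\mathcal F(u)\le1$, and let $V=|u|^{q-2}$. We must show that $u\in M$.

Note that $P(u_1),P(u_2)\le P(u)$. If Proposition \ref{NoGap} applied to $V$, then adding its conclusions for $u_1$ and $u_2$ would give $1<\mathcal F(u)$. Hence
\[
\mu(V)<2^{-2/N}-\frac{\varepsilon_0}N\le\theta-\frac{a_0}N .
\]
In particular the hypothesis of Proposition \ref{Min} holds. So \eqref{BES} holds for real functions, with equality only on $M$.

Now multiply $u$ by a complex number of modulus one so that $E(u_2,\phi_V)=0$. Then
\[
1=\int Vu_1^2+\int Vu_2^2\le\|u_1\|_q^2+\mu(V)E(u_2)\le\mathcal F(u_1)+\theta E(u_2)\le\mathcal F(u)\le1 .
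\]
Equality holds throughout, so $u_2=0$ and $u_1\in M$.

\step{Step 2}{The upper bounds, for every $N>2$.}
As in \cite{K2}, take $u=B_b+B_{-b}$ with $|b|\to1$. Then $E(u)\to2$ and $\|u\|_q^q\to2$. Also $P(u)\to1$, because every point of $\Ball$ is hyperbolically far from $b$ or from $-b$. Thus $\copt\le2-2^{2/q}=2(1-2^{-2/N})$.

Suppose that $m_i=1$. In Euclidean variables, let $\varphi_R(\rho,y)=F_{1,0}(\rho-Re_i,y)$ and let $R\to\infty$. The weight does not depend on $\rho_i$, so
\[
\|\nabla\varphi_R\|_2^2\to2\|\nabla F_{1,0}\|_2^2,\qquad\|\varphi_R\|_q^q\to2\|F_{1,0}\|_q^q .
\]
The $\dot H^1$ product of $\varphi_R$ and $F_{t,y_0}$ is a fixed multiple of the integral of $\varphi_RF_{t,y_0}^p$. Consider the ball of radius $\sqrt R$ about $(Re_i,0)$. Outside it, the $L^q$ norm of $\varphi_R$ tends to zero. The ball has measure $O(R^{N/2})$, and on it $F_{t,y_0}^q=O(R^{-N})$ uniformly in $t$ and $y_0$. By H\"older's Inequality the product tends to zero uniformly. Hence $\delta(\varphi_R,M)/\|\nabla\varphi_R\|_2\to1$, and $\copt\le1-2^{2/q}/2=1-2^{-2/N}$. \qed

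\section{Potentials Without a Spectral Gap}

In this section we prove Proposition \ref{NoGap}. If it is false, there is a sequence of weights with $N\to\infty$, together with potentials $V$, functions $f$ and numbers $\theta$, such that $\|V\|_{N/2}=E(f)=1$ and
\begin{equation}\label{contra}
\mu(V)\ge2^{-2/N}-o(1/N),\qquad\theta=2^{-2/N}-o(1)\frac{m_*-1}N,\qquad Q(f)\le-\frac{P(f)^2}{2N}.
\end{equation}
Here $Q(f)=\theta E(f)-\int Vf^2$. We will use the IMS localization formula: if $\chi_1^2+\chi_2^2=1$, then
\begin{equation}\label{IMS}
E(\chi_1f)+E(\chi_2f)=E(f)+\kappa^{-1}\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)f^2 .
\end{equation}
Along a subsequence, one of two cases occurs.

\step{Case 1}{$\mu(V)=\mu_2(V)$.}
By \eqref{nodal}, both integrals $\int_{\{\pm\psi>0\}}V^{N/2}$ tend to $1/2$. Apply Lemma \ref{near}(b) to the normalized functions $\psi_\pm$ and the potentials $2^{2/N}V1_{\{\pm\psi>0\}}$. It gives points $b_\pm$ with
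\[
\big\|2V^{N/2}-B_{b_+}^q-B_{b_-}^q\big\|_1\to0,\qquad E(B_{b_+},B_{b_-})\to0 .
\]
After a symmetry, $b_\pm=\pm\beta\xi$ with $\beta\ge0$. By Jensen's Inequality,
\[
E(B_{b_+},B_{b_-})=\int B_{2\beta\xi/(1+\beta^2)}\ge\Big(\frac{1-\beta^2}{1+\beta^2}\Big)^\gamma .
\]
So $\sqrt N\beta\to\infty$. By \eqref{law}, there are $L\to\infty$ such that the mass of $B_{b_\pm}^q$ on $\{\pm z\ge L/\sqrt N\}$ tends to $1$. Choose $\chi_\pm\ge0$ equal to $1$ on these sets, with $\chi_+^2+\chi_-^2=1$ and $|\nabla\chi_\pm|\le C\sqrt N/L$. The potentials $U_\pm=2^{2/N}V1_{\{\chi_\pm>0\}}$ satisfy
\[
\int U_\pm^{N/2}\to1,\qquad\int_{\{\chi_\pm<1\}}U_\pm^{N/2}\to0 .
\]

The H\"older and Sobolev Inequalities give $Q(\chi_\pm f)\ge-o(1/N)$, and \eqref{IMS} gives $Q(f)=Q(\chi_+f)+Q(\chi_-f)-o(1/N)$. So \eqref{contra} forces $P(f)\to0$ and $Q(\chi_\pm f)=o(1/N)$. We may assume $E(\chi_+f)\ge1/2$. Lemma \ref{near}(b), applied to $U_+$ and the normalized $\chi_+f$, gives a point $b$ with
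\[
\Big|\int\chi_+fB_b^p\Big|\ge2^{-1/2}-o(1),\qquad\int_{\{\chi_+<1\}}B_b^q\to0 .
\]
Then $|\hat f(b)|\ge2^{-1/2}-o(1)$, which contradicts $P(f)\to0$.

\step{Case 2}{$\mu(V)=\mu^{(i)}(V)$ for some $i\le k$.}
Write $\mu^{(i)}(V)=2^{-2/N}-\eta/N$, so that $0\le\eta\to0$. By \eqref{H1}, $m_i-1\le C\eta$. Let $\psi>0$ be the top eigenfunction in $H_i$, with $E_i(\psi)=1$.

We first locate $V$. Since $\|\psi\|_q^2\ge\mu^{(i)}(V)$, \eqref{H2} with $\Omega=S$ shows that the Sobolev deficit of $\psi^\sharp$ is at most $C\eta E^\sharp(\psi^\sharp)/N$. By \eqref{rough} on $S^\sharp$, there is a positive extremal $B$ of $S^\sharp$ with
\begin{equation}\label{close}
E^\sharp(\psi^\sharp-B)\le C\eta\,E^\sharp(\psi^\sharp)\le C\eta .
\end{equation}
After a symmetry of $S$, the parameter of $B$ lies on the $x_i$-axis. Thus $B=B(x_i)$ is a positive multiple of $(1-\beta x_i)^{-\gamma^\sharp}$ with $|\beta|<1$. As $\psi^\sharp=0$ on $\{x_i<0\}$, the proportion of the mass of $B^{q^\sharp}$ in that set tends to zero. By \eqref{law}, this means
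\begin{equation}\label{far}
\sqrt N\beta\to+\infty .
\end{equation}

Let $L\ge1$ be an absolute constant to be chosen; the constants $a$ and $C$ below do not depend on it. Put $l=L/\sqrt N$ and $\Omega=\{0<x_i\le2l\}$. By \eqref{law}, \eqref{close} and \eqref{far}, the fraction in \eqref{H2} tends to zero for $\psi$ and this $\Omega$. So $\|1_\Omega\psi\|_q\to0$, and Lemma \ref{near}(a) gives
\begin{equation}\label{strip}
\int_\Omega V^{N/2}\to0 .
\end{equation}

Next we localize $f$. Choose $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=0$ for $x_i\le l$, $\chi_1=1$ for $x_i\ge2l$, and gradients at most $C/l$. By \eqref{strip},
\begin{equation}\label{Q2}
Q(\chi_2f)\ge N^{-1}\|\chi_2f\|_2^2 .
\end{equation}
The function $g=\chi_1f$ belongs to $H_i$. Write $g=\alpha\psi+g^\perp$, orthogonally for $E_i$. By Lemma \ref{second}, and then by \eqref{close} and $m_i-1\le C\eta$,
\[
2^{-2/N}E_i(g)-\int Vg^2\ge\frac{\eta\alpha^2+E_i(g^\perp)}N\ge\frac aN\Big((m_i-1)E_i(g)+\|g^\sharp-\alpha B\|_{L^2(\sigma^\sharp)}^2\Big).
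\]
Since $g=0$ for $x_i\le l$, and $m_*\le m_i$,
\[
2^{-2/N}E_i(g)-\theta E(g)\le\big(CL^{-2}+o(1)\big)\frac{m_i-1}NE_i(g).
\]
Let $\Psi=\omega^{-1}B\,1_{\{x_i>l\}}$. For $L$ large, the last two displays give $Q(g)\ge\frac aN\|g-\alpha\Psi\|_2^2$. Put $D=\|f-\alpha\Psi\|_2$. Using \eqref{IMS}, \eqref{Q2} and $|f-g|\le|\chi_2f|$, we arrive at
\begin{equation}\label{Qf}
NQ(f)\ge aD^2-CL^{-2}\|1_\Omega f\|_2^2 .
\end{equation}

It remains to control the last term by $P(f)$. We claim that
\begin{equation}\label{mean}
\|1_\Omega\Psi\|_2\le\int\Psi .
\end{equation}
The left side is at most $B(2l)$, because $B$ is increasing. Since $m_i\le2$, Jensen's Inequality and \eqref{mom} give
\[
\omega^2=\frac{2x_i^{m_i-1}}{\int|x_i|^{m_i-1}\dd\sigma^\sharp}\ge(\sqrt Nx_i)^{m_i-1}\ge1\qquad\text{for }x_i\ge l .
\]
So the right side of \eqref{mean} is at least $B(3l)\,\sigma^\sharp\{x_i>3l\}$. The last factor has a positive limit, while $B(3l)/B(2l)\ge(1+\beta l)^{\gamma^\sharp}\to\infty$ by \eqref{far}. This proves \eqref{mean}. It follows that
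\[
\|1_\Omega f\|_2\le|\alpha|\int\Psi+D\le\Big|\int f\Big|+2D\le P(f)+2D .
\]
Insert this in \eqref{Qf} and fix $L$ large. Then $NQ(f)+\frac12P(f)^2\ge a(D^2+P(f)^2)$, so \eqref{contra} forces $D=P(f)=0$. But then $f=\alpha\Psi$ and $\int f=0$, whence $f=0$. This contradiction proves Proposition \ref{NoGap}. \qed

\section{Proof of Corollary \ref{LSI}}

Let $e_\eta=e^{\eta\cdot y-|\eta|^2}$, which has norm one in $L^2(\mathsf g)$. The infimum in the corollary equals
\[
\int|f|^2\dd\mathsf g-\sup_\eta\Big|\int fe_\eta\dd\mathsf g\Big|^2 .
\]
Adding $y$-variables on which $f$ does not depend changes neither side of the inequality, so we may assume $d\ge3$. By density, assume that $f$ is the restriction of a function in $C_c^\infty(\R^d)$.

Take $k=2$, $m_1=1$, $n=d-2$, and let $m_2\to\infty$. Put $u(x)=f(\sqrt Nx_1,\sqrt Nx')$. The density of $(\sqrt Nx_1,\sqrt Nx')$ under $\sigma$ converges locally uniformly to that of $\mathsf g$. Since $N(q-2)\to4$ and $N^2/\kappa\to4$, the quantity $\frac N2(E(u)-\|u\|_q^2)$ converges to the left side of the inequality. Also $E(u)\to\int|f|^2\dd\mathsf g$.

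For $b=2\eta/\sqrt N$ and $x'=y/\sqrt N$,
\[
B_b^p=\Big(1-\frac{4|\eta|^2}N\Big)^{(N+2)/4}\Big(1-\frac{2\eta\cdot y}N\Big)^{-(N+2)/2}.
\]
This converges to $e_\eta$ locally uniformly in $(\eta,y)$. On the support of $f$ it is at most $e^{C_f|\eta|-|\eta|^2}$, with $C_f$ depending only on $f$. Hence $P(u)\to\sup_\eta|\int fe_\eta\dd\mathsf g|$. As $\frac N2(1-2^{-2/N})\to\log2$, Theorem \ref{Main} gives the inequality.

For optimality, take $f=2^{-1/2}e^{t\rho-t^2}$ and let $t\to\infty$. Then $\int f^2\dd\mathsf g\to1$, the supremum equals $(\int f\dd\mathsf g)^2\to0$, and the left side tends to $\log2$. \qed

\end{document}
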